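\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{lemme}[te]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\theoremstyle{remark}
\newtheorem{rque}[te]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\FR}{\mathcal{R}}
\title{Residually finite groups of finite rank are almost homogeneous}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A group is almost homogeneous if the tuples satisfying the same first-order formulas as a given tuple always fall into finitely many orbits under the automorphism group. We prove that every finitely generated residually finite group of finite Pr\"ufer rank has this property. This covers all polycyclic-by-finite groups, and more generally all finitely generated virtually solvable subgroups of $\GL_n(\Q)$. We also prove that such a group is elementarily equivalent to only finitely many finitely generated groups. The analogous statements for profinite completions are false. For virtually abelian groups, the number of orbits is bounded independently of the tuple. Finally, we give negative answers to four questions of Andr\'e and Paolini on homogeneity.
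\end{abstract}

\maketitle

\section{Introduction}

The \emph{type} $\tp_G(u)$ of a finite tuple $u$ in a group $G$ is the set of first-order formulas that $u$ satisfies in $G$. It is constant along the $\Aut(G)$-orbit of $u$, and the homogeneity problem asks how much of the orbit it remembers. The group $G$ is \emph{homogeneous} if the tuples of a given type always form a single orbit, and \emph{almost homogeneous} if they always form finitely many orbits. It is \emph{uniformly almost homogeneous} if the number of these orbits has a bound depending only on $G$.

Free groups of finite rank are homogeneous, by work of Nies \cite{Nie03} in rank two and of Perin--Sklinos \cite{PS12} and Ould Houcine \cite{OH11} in general. By contrast, closed orientable surface groups of large genus are not even almost homogeneous \cite{PS12}. The two weaker notions are due to Andr\'e \cite{And18}, who proved that finitely generated virtually free groups are uniformly almost homogeneous.

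Less is known for solvable groups. Prime models are homogeneous, and Lasserre \cite{Las13} determined which polycyclic-by-finite groups are prime; an infinite virtually abelian group is never among them. Andr\'e and Paolini \cite{AP25} recently proved that affine Coxeter groups are homogeneous and that irreducible split crystallographic groups are uniformly almost homogeneous. They also found reducible crystallographic groups that are not homogeneous. To our knowledge, the almost homogeneity problem has remained open beyond such cases, even for crystallographic groups.

We solve it for the class $\FR$ of finitely generated residually finite groups of finite Pr\"ufer rank. Up to isomorphism, these are the finitely generated virtually solvable subgroups of the groups $\GL_n(\Q)$ (see Theorem \ref{class}). The class contains all polycyclic-by-finite groups and the solvable Baumslag--Solitar groups, as well as groups that are not finitely presented.

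\begin{te}\label{main}
Every group in $\FR$ is almost homogeneous. In particular, polycyclic-by-finite groups are almost homogeneous.
\end{te}

The next result removes the assumptions ``irreducible'', ``split'' and ``crystallographic'' from the theorem of Andr\'e and Paolini.

\begin{te}\label{uniform}
Finitely generated virtually abelian groups are uniformly almost homogeneous.
\end{te}

\begin{rque}
Both theorems hold for $\forall\exists$-types (see Remark \ref{AE}). Theorem \ref{uniform} does not extend to nilpotent groups of class two (see Proposition \ref{nonuniform}).
\end{rque}

\subsection*{The elementary genus}
Theorem \ref{main} is the case $H=G$ of the following result, in which the ambient group may vary too.

\begin{te}\label{genus}
Let $G\in\FR$ and let $u$ be a finite, possibly empty, tuple in $G$. Up to isomorphism, there are only finitely many pairs $(H,v)$ such that $H$ is a finitely generated group and $\tp_H(v)=\tp_G(u)$. In particular, only finitely many finitely generated groups are elementarily equivalent to $G$.
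\end{te}

For polycyclic-by-finite groups, the last assertion is known. A finitely generated group elementarily equivalent to such a group is polycyclic-by-finite and has the same finite quotients (see \cite{SW91}), so the finiteness theorem of Grunewald, Pickel and Segal \cite{GPS80} applies. That route is not available in $\FR$.

\begin{prop}\label{profinite}
There is a metabelian group $G\in\FR$ with the following properties.
\begin{itemize}
\item[$\bullet$] Some $\Aut(\widehat G)$-orbit contains infinitely many $\Aut(G)$-orbits of elements of $G$.
\item[$\bullet$] Infinitely many pairwise non-isomorphic groups in $\FR$ have profinite completion isomorphic to $\widehat G$.
\end{itemize}
\end{prop}

Infinite families of metabelian groups with the same finite quotients go back to Pickel \cite{Pic74}. The point of Proposition \ref{profinite} is that this behaviour occurs inside the class where Theorem \ref{genus} holds.

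\subsection*{Failure of homogeneity}
In the introduction of \cite{AP25}, Andr\'e and Paolini ask whether irreducible (split) crystallographic groups are homogeneous, and whether profinitely rigid crystallographic groups are homogeneous. One example answers both questions.

\begin{prop}\label{crystal}
There is an irreducible, split, profinitely rigid crystallographic group of dimension $4$ that is not homogeneous.
\end{prop}

They also ask whether the direct product of two homogeneous hyperbolic groups is homogeneous when the factors are generated by torsion, or when they are strictly minimal (that is, have no proper elementary subgroup). Both answers are negative.

\begin{prop}\label{product}
There are two homogeneous, strictly minimal, torsion-generated hyperbolic groups whose direct product is not homogeneous.
\end{prop}

The two factors are virtually cyclic. We do not decide these last two questions for non-elementary factors.

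\subsection*{Strategy of the proof}
We follow the scheme introduced in \cite{And18}. There, logic is used only to produce maps in both directions between two tuples of the same type, injective on the relevant subgroups. One does not try to turn each of them into an automorphism, which may be impossible. Instead one shows that the obstruction takes finitely many values, using the cocompactness of the Stallings deformation space.

\emph{Step 1.} In Section \ref{mono}, we obtain monomorphisms in both directions whose images have finite index, coprime to any prescribed integer. For polycyclic-by-finite groups without marked tuples, such embeddings were found by Raphael \cite{Rap96}.

\emph{Step 2.} In Section \ref{almost}, we use these monomorphisms to place all the pairs $(H,v)$ in a single rational hull of $G$, where they agree with $(G,u)$ at each prime up to a rational automorphism. The part of the deformation space is played by an adelic coset space, which has finitely many orbits by a theorem of Borel. The use of Borel's theorem in genus problems is due to Pickel \cite{Pic71}. Because our local isomorphisms are rational, we need neither the congruence arguments of \cite{GPS80} nor the finiteness statement that Proposition \ref{profinite} rules out.

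In Section \ref{unif}, we prove Theorem \ref{uniform} by a closer adaptation of \cite{And18}. We attach to each tuple a subgroup that behaves like the one-ended factor relative to that tuple. The counterexamples are in Section \ref{examples}.

\section{Preliminaries}

\subsection{First-order logic}

We work in the language of groups. Types include sentences, so $\tp_G(u)=\tp_H(v)$ implies that $G$ and $H$ are elementarily equivalent. An isomorphism of pairs $(H,v)\to(H',v')$ is a group isomorphism taking $v$ to $v'$. For $H=H'$, isomorphism classes of pairs are $\Aut(H)$-orbits.

The following theorem is used only in Section \ref{examples}, to show that certain tuples have the same type.

\begin{te}[Oger \cite{Oge88}]\label{oger}
A finitely generated virtually abelian group is an elementary subgroup of its profinite completion.
\end{te}

\subsection{Groups of finite rank}

A group has \emph{rank} at most $r$ if each of its finitely generated subgroups can be generated by $r$ elements. A group is \emph{minimax} if it has a finite subnormal series whose factors are finite, cyclic or quasicyclic. The next statement collects results of Lubotzky--Mann, Mann--Segal, Robinson and Wehrfritz; see \cite{MS90}, \cite[Chapter 5]{LS03} and \cite[Chapter 5]{LR04}.

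\begin{te}\label{class}
For a finitely generated residually finite group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ has finite rank;
\item the finite quotients of $G$ have bounded rank;
\item $G$ is virtually solvable and minimax;
\item $G$ is virtually solvable and embeds in $\GL_n(\Q)$ for some $n$.
\end{enumerate}
Moreover, a virtually solvable minimax group with no quasicyclic subgroup is residually finite.
\end{te}

We write $G^{[m]}$ for the subgroup generated by the $m$th powers in $G$. It has finite index whenever $G$ is a subgroup of a group in $\FR$.

\begin{de}
Let $G\in\FR$ and $e\geq1$. Put $G_0=G^{[e]}$, and let $D(G)$ be the preimage in $G_0$ of the torsion subgroup of $G_0/[G_0,G_0]$. We call $e$ \emph{admissible} for $G$ if $G_0$ is torsion-free and $D(G)$ is nilpotent.
\end{de}

Admissible integers exist. Indeed, $G$ has a finite-index subgroup that is triangular over $\overline{\Q}$, by the Lie--Kolchin theorem. The diagonal part of this subgroup is a finitely generated abelian group, so it is virtually torsion-free. For suitable $e$, the group $G_0$ is therefore triangular with torsion-free diagonal part, and $D(G)$ is unipotent. For fixed $e$, any homomorphism $H\to G$ maps $H_0$ to $G_0$ and $D(H)$ to $D(G)$.

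Fix an admissible $e$. Put $D_0=G_0$, and for $i\geq 1$ let $D_i$ be the set of elements of $D(G)$ having a positive power in the $i$th term of the lower central series of $D(G)$. We obtain a series
\begin{equation}\label{series}
G\geq D_0\geq D_1\geq\dots\geq D_c=1
\end{equation}
of subgroups preserved by every endomorphism of $G$. Its factors $A_i=D_i/D_{i+1}$ are torsion-free abelian minimax groups.

\begin{lemme}\label{open}
For all $i$ and all $n\geq1$, there is an integer $m\geq 1$ such that $G^{[m]}\cap D_i\leq D_i^{[n]}$.
\end{lemme}

\begin{proof}
The group $G/D_i^{[n]}$ is an extension of the virtually torsion-free group $G/D_i$ by the finite group $D_i/D_i^{[n]}$. It has no quasicyclic subgroup, so it is residually finite. Hence $D_i/D_i^{[n]}$ embeds in a finite quotient of it, and we take for $m$ the exponent of that quotient.
\end{proof}

The following is a special case of Segal's results on verbal width \cite{Seg09}. We include the short proof.

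\begin{lemme}\label{width}
Let $G\in\FR$ and $m\geq1$. There is an integer $\ell$ such that every element of $G^{[m]}$ is a product of $\ell$ $m$th powers.
\end{lemme}

\begin{proof}
By downward induction on $i$, we find a finite-index subgroup $K_i\leq D_i$ whose elements are products of $c-i$ $m$th powers. Start with $K_c=1$. Given $K_{i+1}$, Lemma \ref{open} provides a finite-index subgroup $K\leq D_i$ with $K\cap D_{i+1}\leq K_{i+1}$. Let $\overline K$ be its image in $A_i$, and let $K_i$ be the preimage in $K$ of the finite-index subgroup $m\overline K$. Every $g\in K_i$ can be written as $x^mg'$ with $x\in K$ and $g'\in K\cap D_{i+1}\leq K_{i+1}$. This completes the induction. The lemma follows since $G^{[m]}$ is a finite union of cosets of $K_0$.
\end{proof}

\subsection{Mal'cev completions}\label{malcev}

We recall some standard facts; see \cite[Chapter 6]{Seg83} and \cite[Chapter 2]{LR04}. Let $N$ be a torsion-free nilpotent group of finite rank. Its Mal'cev completion $N_\Q$ is identified by $\log$ with a finite-dimensional rational Lie algebra $\mathfrak n$, and the group law is polynomial in these coordinates. A homomorphism between two such groups extends uniquely to the completions. The extension is linear in logarithmic coordinates, and it is injective if the homomorphism is. There is a lattice $\Lambda\subset\mathfrak n$ with $\exp(\Lambda)\subset N$.

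For a subgroup $M\leq N_\Q$ and a prime $p$, the set
\[M_{(p)}=\{x\in N_\Q \mid x^k\in M\text{ for some }k\geq1\text{ prime to }p\}\]
is a subgroup, and $M=\bigcap_pM_{(p)}$. A subgroup of finite index $k$ in a nilpotent group is subnormal, so it contains all $k$th powers. Hence $M_{(p)}=M'_{(p)}$ whenever $M$ has finite index prime to $p$ in $M'$.

\subsection{Borel's finiteness theorem}

Let $\mathbb A_f$ be the ring of finite adeles of $\Q$. In the following statement, the group need not be connected or reductive.

\begin{te}[Borel {\cite[Theorem 5.1]{Bor63}}]\label{borel}
Let $\mathbf A$ be a linear algebraic group over $\Q$ and let $K$ be a compact open subgroup of $\mathbf A(\mathbb A_f)$. Then $\mathbf A(\Q)\backslash\mathbf A(\mathbb A_f)/K$ is finite.
\end{te}

\section{Monomorphisms of coprime index}\label{mono}

We call a homomorphism $G\to H$ an \emph{$m$-isomorphism} if it induces an isomorphism $G/G^{[m]}\to H/H^{[m]}$. It is then an $m'$-isomorphism for every divisor $m'$ of $m$. The following proposition is the only place in the proofs of Theorems \ref{uniform} and \ref{genus} where logic is used.

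\begin{prop}\label{prop1}
Let $G\in\FR$, let $H$ be a finitely generated group, and suppose that $\tp_G(u)=\tp_H(v)$. Then $H\in\FR$, and for every $m\geq1$ there exist
\begin{itemize}
\item[$\bullet$] a monomorphism $\phi:G\to H$ with $\phi(u)=v$,
\item[$\bullet$] a monomorphism $\psi:H\to G$ with $\psi(v)=u$,
\end{itemize}
which are $m$-isomorphisms and whose images have finite index prime to $m$.
\end{prop}

We first show that injectivity of an endomorphism can be certified in a finite quotient.

\begin{lemme}\label{certify}
Let $G\in\FR$ and let $p$ be a prime. There is an integer $m$ such that every $m$-isomorphism $\theta:G\to G$ is injective and has image of finite index prime to $p$.
\end{lemme}

\begin{proof}
We use the series \eqref{series}. Each $A_i$ has a free abelian subgroup of full rank whose quotient is a torsion group involving finitely many primes. Hence there is a prime $q$ such that $\dim_{\mathbb F_q}A_i/qA_i$ equals the rank of $A_i$ for every $i$. By Lemma \ref{open}, we can choose a multiple $m$ of $e$ such that $G^{[m]}\cap D_i\leq D_i^{[pq]}$ for all $i$.

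Let $\theta$ be an $m$-isomorphism. It is bijective on $G/D_0$. It maps the image of $D_i$ in the finite group $G/G^{[m]}$ injectively into itself, hence onto itself. Thus $D_i=\theta(D_i)(G^{[m]}\cap D_i)$, and $\theta$ is surjective on both $A_i/pA_i$ and $A_i/qA_i$.

By the choice of $q$, the subgroup $\theta(A_i)$ has full rank, so $\theta$ is invertible on $A_i\otimes\Q$. It therefore satisfies on $A_i$ an integer polynomial with non-zero constant term $n$. This gives $nA_i\subset\theta(A_i)$, so $A_i/\theta(A_i)$ is finite. Its order is prime to $p$, because $\theta$ is surjective on $A_i/pA_i$.

Since $\theta$ is injective on each factor of \eqref{series}, it is injective, and $[G:\theta(G)]$ is the product of the indices $[A_i:\theta(A_i)]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
\emph{Step 1.} We show that $H\in\FR$. For $m\geq1$, take $\ell$ as in Lemma \ref{width}, and let $\pi_m(y)$ be the formula $\exists z_1\dots\exists z_\ell\ (y=z_1^m\cdots z_\ell^m)$. In $G$, every product of $\ell+1$ $m$th powers satisfies $\pi_m$. This is a first-order statement, so it holds in $H$. Thus $\pi_m$ defines $G^{[m]}$ in $G$ and $H^{[m]}$ in $H$. A finite group is described up to isomorphism by a sentence, so $H/H^{[m]}\cong G/G^{[m]}$. It follows that the finite quotients of $H$ have bounded rank.

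The group $H$ embeds in an ultrapower of $G$, so it is linear over a field. Being finitely generated, it is residually finite by Mal'cev's theorem. By Theorem \ref{class}, $H\in\FR$.

\emph{Step 2.} We construct $m$-isomorphisms. Let $\langle s\mid\Sigma\rangle$ be a presentation of $G$ on a finite tuple $s$. Since $H$ is linear, Hilbert's basis theorem gives a finite subset $\Sigma_0\subset\Sigma$ such that the systems $\Sigma_0(x)=1$ and $\Sigma(x)=1$ have the same solutions in $H$. Write $u=w(s)$, and let $c_1(s),\dots,c_n(s)$ represent the cosets of $G^{[m]}$. Consider the formula
\[\mu(y):\ \exists x\ \Big(\Sigma_0(x)=1\ \wedge\ y=w(x)\ \wedge\ \bigwedge_{i\neq j}\neg\pi_m\big(c_i(x)^{-1}c_j(x)\big)\Big).\]
The tuple $u$ satisfies $\mu$ in $G$, with witness $s$. Hence $v$ satisfies $\mu$ in $H$. A witness defines a homomorphism $\phi:G\to H$ with $\phi(u)=v$, such that the induced map $G/G^{[m]}\to H/H^{[m]}$ is injective. These two groups have the same order, so $\phi$ is an $m$-isomorphism. By symmetry, there is an $m$-isomorphism $\psi:H\to G$ with $\psi(v)=u$.

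\emph{Step 3.} We may assume that $m\geq2$. Apply Step 2 to a common multiple of $m$ and of the integers given by Lemma \ref{certify} for $G$ and for $H$, at each prime divisor of $m$. Then $\psi\phi$ and $\phi\psi$ are injective, with images of finite index prime to $m$. Hence the same is true of $\phi$ and $\psi$.
\end{proof}

\begin{rque}\label{AE}
If $H=G$, Step 1 is not needed, and $\mu$ is the negation of a $\forall\exists$-formula. So in this case it is enough that $u$ and $v$ satisfy the same $\forall\exists$-formulas.
\end{rque}

\section{Counterexamples}\label{examples}

\subsection{A non-homogeneous direct product}

Let $D_\infty=\langle t,s\mid s^2=1,\ sts=t^{-1}\rangle$ and $C=\mathbb F_{11}^2$. Put $\zeta_1=3$ and $\zeta_2=9$, two elements of order $5$ in $\mathbb F_{11}^\times$. For $i=1,2$, let $G_i=C\rtimes D_\infty$, where $s$ exchanges the coordinates and $t$ acts by $\mathrm{diag}(\zeta_i,\zeta_i^{-1})$.

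These groups are virtually cyclic and generated by torsion. They are strictly minimal, since every torsion-generated hyperbolic group is \cite{AP25}. The next lemma shows the two steps of our strategy in a case where the obstruction vanishes. It is modelled on the treatment of $\mathrm{SL}_2(\Z)$ in \cite{And18}.

\begin{lemme}
The groups $G_1$ and $G_2$ are homogeneous.
\end{lemme}

\begin{proof}
Let $u$ and $v$ have the same type in $G=G_i$, and take $\phi$ and $\psi$ as in Proposition \ref{prop1} with $m=2$. Both preserve $C$, the only subgroup of order $121$. The map induced by $\phi$ on $D_\infty$ sends $t$ to $t^\lambda$, where $|\lambda|=[G:\phi(G)]$ is odd. The actions of $t$ and $t^\lambda$ on $C$ are conjugate by $\phi|_C$, so they have the same eigenvalues. Hence $\lambda=\varepsilon+10j$ with $\varepsilon=\pm1$ and $j\in\Z$.

If $\langle u\rangle$ is infinite, then $\psi\phi$ fixes an element of infinite order. This forces $\lambda=\pm1$, so $\phi$ is an automorphism.

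If $\langle u\rangle$ is finite, it lies in the preimage $A$ of $\langle r\rangle$ for some involution $r\in D_\infty$. Let $B$ be the preimage of $\langle tr\rangle$, so that $G=A\ast_CB$. Since $t^5$ centralizes $C$, there is an endomorphism $\alpha$ equal to $\phi$ on $A$ and to $g\mapsto t^{-5j}\phi(g)t^{5j}$ on $B$. It is bijective on $C$, and it sends $t$ to $t^\varepsilon$ modulo $C$. So $\alpha$ is an automorphism, and $\alpha(u)=v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{product}]
Choose $\lambda\in\widehat\Z^\times$ with $\lambda\equiv2\pmod5$. There is an isomorphism $\widehat G_2\to\widehat G_1$ that is the identity on $C\rtimes\langle s\rangle$ and sends $t$ to $t^\lambda$. Let $c\in C$ be the first basis vector. By Theorem \ref{oger}, the elements $u=(c,1)$ and $v=(1,c)$ have the same type in $G_1\times G_2$.

Let $t_1$ and $t_2$ be the two copies of $t$, and let $\alpha$ be an automorphism of $G_1\times G_2$. It preserves the maximal finite normal subgroup $C\times C$. In the quotient $D_\infty\times D_\infty$, it preserves the subgroup $\langle t_1,t_2\rangle$, which is the centralizer of the squares. The only maximal cyclic subgroups of $\langle t_1,t_2\rangle$ that are normal in $D_\infty\times D_\infty$ are $\langle t_1\rangle$ and $\langle t_2\rangle$. So $\alpha(t_1)$ equals $t_1^{\pm1}$ or $t_2^{\pm1}$ modulo $C\times C$, and it conjugates $v$ to $v$, $v^9$ or $v^5$. Since $t_1$ conjugates $u$ to $u^3$, we cannot have $\alpha(u)=v$.
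\end{proof}

\subsection{A non-homogeneous irreducible crystallographic group}

Let $L=\{x\in\Z^5\mid\sum x_i=0\}$ and $P=S_5\times\{\pm1\}$, where $S_5$ permutes the coordinates. The group $G=L\rtimes P$ is a split crystallographic group acting on $L\otimes\mathbb R$. It is irreducible, since the action of $S_5$ on $L\otimes\Q$ is absolutely irreducible.

\begin{proof}[Proof of Proposition \ref{crystal}]
Put $\omega=\frac15(4,-1,-1,-1,-1)$. This vector has order $5$ modulo $L$, and $\omega-\sigma\omega\in L$ for all $\sigma\in S_5$. For $k=1,2$, consider the tuple
\[u_k=\big(x\mapsto\sigma x+k(\omega-\sigma\omega)\big)_{\sigma\in S_5}\]
of elements of $G$. Its entries have $k\omega$ as their only common fixed point.

\emph{The tuples have the same type.} Choose $\lambda\in\widehat\Z^\times$ with $\lambda\equiv2\pmod 5$. Multiplication by $\lambda$ on $\widehat L$ defines an automorphism of $\widehat G=\widehat L\rtimes P$. Composing it with conjugation by $\frac{2-\lambda}{5}\cdot5\omega\in\widehat L$ gives an automorphism that takes $u_1$ to $u_2$. Now apply Theorem \ref{oger}.

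\emph{They lie in different orbits.} By Bieberbach's theorem, an automorphism of $G$ taking $u_1$ to $u_2$ would be conjugation by an affine map $f$. The linear part of $f$ commutes with $S_5$ and preserves $L$, so $f(x)=\pm x+z$ for some $z$. Since $f(\omega)=2\omega$, we have $z=\omega$ or $z=3\omega$. But $f$ conjugates $x\mapsto-x$ to $x\mapsto-x+2z$, and $2z\notin L$ in both cases. This is a contradiction.

\emph{The group is profinitely rigid.} Let $H$ be finitely generated and residually finite, and identify $\widehat H$ with $\widehat G$. Then $L'=H\cap\widehat L$ is a free abelian normal subgroup of $H$ with quotient $P$, and $\widehat{L'}=\widehat L$ as $P$-modules. The lattices $L'$ and $L$ have the same character, so we may view $L'$ as a $P$-invariant lattice in $L\otimes\Q$. By absolute irreducibility, any equivariant isomorphism $L\otimes\Z_p\to L'\otimes\Z_p$ is a scalar. Thus $L'\otimes\Z_p=p^{n_p}(L\otimes\Z_p)$, with $n_p=0$ for almost all $p$. Hence $L'$ is a rational multiple of $L$. Finally, $H^2(P,L')\to H^2(P,\widehat{L'})$ is injective and $\widehat H$ splits over $\widehat{L'}$. So $H\cong L'\rtimes P\cong G$.
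\end{proof}

\subsection{Failure of uniformity}

\begin{prop}\label{nonuniform}
Let $E=\langle x,y\rangle$ be the integral Heisenberg group. Then $E\times\Z$ is not uniformly almost homogeneous.
\end{prop}

\begin{proof}
Let $q$ be an odd prime, and put $u_k=(x^q,k)$ for $0<k<q$. By Theorem \ref{oger} and the Feferman--Vaught theorem \cite{FV59}, $E\times\Z$ is an elementary subgroup of $E\times\widehat\Z$. Choose $\lambda\in\widehat\Z^\times$ with $\lambda\equiv k\pmod q$, and a homomorphism $\chi:E\to\widehat\Z$ with $\chi(x)=(k-\lambda)/q$. The automorphism $(g,n)\mapsto(g,\lambda n+\chi(g))$ of $E\times\widehat\Z$ takes $u_1$ to $u_k$. So all the $u_k$ have the same type.

The image of the centre of $E\times\Z$ in the abelianization is generated by $z=(1,1)$. Hence every automorphism of $E\times\Z$ sends the class of $z$ to $\pm z$. Modulo $q$, the class of $u_k$ is $kz$. The $u_k$ therefore lie in at least $(q-1)/2$ orbits.
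\end{proof}

\subsection{Failure of the profinite analogue}

\begin{proof}[Proof of Proposition \ref{profinite}]
Let $W=\Z[1/2]^2$ and $G=W\rtimes(\langle t\rangle\times\langle x\rangle)$, where $t$ acts as multiplication by $2$ and $x(w_1,w_2)=(w_1+w_2,w_2)$. This is a finitely generated metabelian subgroup of $\GL_3(\Q)$. The subgroup $W$ is characteristic, as it consists of the elements having a $2^n$th root for every $n$.

Write $\widehat\Z=\Z_2\times R$. Then $\widehat G=R^2\rtimes\widehat\Z^2$, and the action of $x^\nu$ on $R^2$ depends only on the $R$-component of $\nu$. For $k\geq0$, let $\lambda=(1,2^k)\in\Z_2\times R$. This is a unit, and $2^k-\lambda$ has zero $R$-component. Hence
\[(w_1,w_2)\mapsto(2^kw_1,w_2),\qquad x\mapsto x^\lambda,\qquad t\mapsto tx^{2^k-\lambda}\]
defines an automorphism of $\widehat G$. It takes $tx$ to $tx^{2^k}$.

On the other hand, $t$ is the only element of $G/W$ acting on $W$ as multiplication by $2$, and $\langle x\rangle$ is the set of elements of $G/W$ acting unipotently. So modulo $W$, an automorphism of $G$ fixes $t$ and sends $x$ to $x^{\pm1}$. The elements $tx^{2^k}$ thus lie in distinct $\Aut(G)$-orbits.

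For the second assertion, let $G_k=W\rtimes\langle tx,x^{2^k}\rangle$, a subgroup of finite index in $G$. There is an isomorphism $\widehat G\to\widehat G_k$ that fixes $R^2$ and $tx$ and sends $x$ to $(x^{2^k})^{\lambda^{-1}}$. The elements of $G_k$ that act on $W$ as scalars do so through the group generated by $2^{2^k}$. So the groups $G_k$ are pairwise non-isomorphic.
\end{proof}

\section{Almost homogeneity}\label{almost}

In this section we prove Theorem \ref{genus}, and hence Theorem \ref{main}. Fix $G\in\FR$, a tuple $u$ in $G$, and an admissible integer $e$. Let $\mathcal C$ be the class of pairs $(H,v)$ with $H$ finitely generated and $\tp_H(v)=\tp_G(u)$. By Proposition \ref{prop1}, every such $H$ belongs to $\FR$ and embeds in $G$. So $e$ is admissible for $H$.

\subsection{The rational hull}

Let $(H,v)\in\mathcal C$, and let $\mathfrak d$ be the Lie algebra of $D(H)_\Q$. The group $H_0=H^{[e]}$ acts on $\mathfrak d$ by conjugation. Its normal subgroup $D(H)$ acts unipotently, and $H_0/D(H)$ is abelian. So the composition factors of $\mathfrak d\otimes\overline\Q$ are characters $\chi_1,\dots,\chi_d$ of $H_0$. Put
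\[N(H)=\bigcap_i\ker\chi_i=\{h\in H_0\mid h\text{ acts unipotently on }\mathfrak d\}.\]
This is a torsion-free normal subgroup of $H$ containing $D(H)$. It is nilpotent, since it acts unipotently on the factors $A_i\otimes\Q$ of the series \eqref{series} for $H$.

We define the \emph{rational hull} of $H$ by
\[H_\Q=\big(N(H)_\Q\rtimes H\big)\big/\{(n^{-1},n)\mid n\in N(H)\}.\]
It contains $H$ and $N(H)_\Q$, it is their product, and their intersection is $N(H)$. From now on we write $N=N(G)$.

\begin{lemme}\label{hull}
Let $(H,v)\in\mathcal C$, and let $\phi:G\to H$ be a monomorphism which is an $e$-isomorphism. Then $\phi$ extends to an isomorphism $\phi_\Q:G_\Q\to H_\Q$ that maps $N_\Q$ onto $N(H)_\Q$ and $G_0N_\Q$ onto $H_0N(H)_\Q$.
\end{lemme}

\begin{proof}
By Proposition \ref{prop1}, there is also a monomorphism $\psi:H\to G$ which is an $e$-isomorphism. The maps $\phi$ and $\psi$ embed $D(G)$ and $D(H)$ in each other. So each of them induces an isomorphism of Lie algebras, compatible with conjugation. It follows that $\phi(N)\leq N(H)$ and $\psi(N(H))\leq N$. In particular, $\phi$ induces an isomorphism $N_\Q\to N(H)_\Q$.

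The endomorphism $\psi\phi$ permutes the characters $\chi_i$ of $G_0$ by precomposition. Some power of it therefore fixes each $\chi_i$, and so induces the identity on $G_0/N$. As $\psi\phi$ is bijective on $G/G_0$, it induces an automorphism of $G/N$. Likewise, $\phi\psi$ induces an automorphism of $H/N(H)$. Thus $\phi$ induces an isomorphism $G/N\to H/N(H)$, which takes $G_0/N$ onto $H_0/N(H)$. The lemma follows.
\end{proof}

\subsection{Automorphisms of the hull}

Let $\mathcal B$ be the group of automorphisms of $G_\Q$ that preserve $N_\Q$ and $G_0N_\Q$ and fix $u$. Let $\mathcal A$ be the kernel of the action of $\mathcal B$ on $G_\Q/N_\Q=G/N$.

\begin{lemme}\label{fg}
The group $\mathcal B/\mathcal A$ is finitely generated.
\end{lemme}

\begin{proof}
Let $\mathfrak n$ be the Lie algebra of $N_\Q$. The composition factors of $\mathfrak n\otimes\overline\Q$ under $G_0N_\Q$ are characters of $G_0/N$, and $\mathcal B$ permutes them. They include the $\chi_i$, so their common kernel in $G_0/N$ is trivial. Hence $\mathcal B$ acts on $G_0/N$ through a finite group. The same holds for its action on the finite group $G/G_0$.

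The automorphisms of $G/N$ that are trivial on both $G_0/N$ and $G/G_0$ form the group of cocycles $Z^1(G/G_0,G_0/N)$, which is finitely generated abelian. So $\mathcal B/\mathcal A$ is virtually a subgroup of a finitely generated abelian group.
\end{proof}

Fix generators $s_1,\dots,s_r$ of $G$. For $a\in\mathcal A$, put $x_i(a)=s_i^{-1}a(s_i)\in N_\Q$.

\begin{lemme}\label{algebraic}
There is a linear algebraic group $\mathbf A$ over $\Q$ with $\mathbf A(\Q)=\mathcal A$, such that the maps $a\mapsto\log x_i(a)\in\mathfrak n$ come from morphisms of varieties over $\Q$.
\end{lemme}

\begin{proof}
We have $x_i(ab)=x_i(a)\,a(x_i(b))$. So the map $a\mapsto\big((x_i(a))_i,\,a|_{N_\Q}\big)$ is a homomorphism from $\mathcal A$ to $N_\Q^r\rtimes\Aut(\mathfrak n)$, the group of rational points of a linear algebraic group over $\Q$. It is injective, because $N_\Q$ and the $s_i$ generate $G_\Q$.

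The group $G_\Q$ is presented by the relations of $N_\Q$, the relations describing conjugation by the $s_i$ on $N_\Q$, and the relations $w(s)=n_w$ for all words $w$ whose value $n_w$ lies in $N_\Q$. Write $u_j=w_j(s)$ for the entries of $u$. A pair $((x_i),\alpha)$ then comes from an element of $\mathcal A$ if and only if
\begin{itemize}
\item[$\bullet$] $\alpha\circ\Ad(s_i)=\Ad(s_ix_i)\circ\alpha$ on $\mathfrak n$, for all $i$;
\item[$\bullet$] $w(s_1x_1,\dots,s_rx_r)=\alpha(n_w)$, for all $w$ as above;
\item[$\bullet$] $w_j(s_1x_1,\dots,s_rx_r)=u_j$, for all $j$.
\end{itemize}
Indeed, these conditions define an endomorphism that fixes $u$, is bijective on $N_\Q$, and is the identity on $G/N$.

For any word $w$, the element $w(s)^{-1}w(s_1x_1,\dots,s_rx_r)$ is a product of conjugates of the $x_i^{\pm1}$ by fixed elements of $G$. So all the conditions are polynomial equations with rational coefficients. The Zariski closure $\mathbf A$ of the image of $\mathcal A$ is an algebraic group over $\Q$ on which these equations hold. Hence $\mathbf A(\Q)=\mathcal A$.
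\end{proof}

\subsection{Localization}

Call a subgroup $\Gamma\leq G_\Q$ \emph{full} if $\Gamma N_\Q=G_\Q$. For such a subgroup and a prime $p$, put
\[\Gamma_{(p)}=\Gamma\cdot(\Gamma\cap N_\Q)_{(p)}.\]
This is a subgroup, and its intersection with $N_\Q$ is $(\Gamma\cap N_\Q)_{(p)}$. The following properties are consequences of the facts in Section \ref{malcev}.
\begin{enumerate}
\item[(L1)] We have $\Gamma=\bigcap_p\Gamma_{(p)}$.
\item[(L2)] If $\Gamma\leq\Gamma'$ are full and $[\Gamma':\Gamma]$ is finite and prime to $p$, then $\Gamma_{(p)}=\Gamma'_{(p)}$.
\item[(L3)] If $b\in\mathcal B$, then $b(\Gamma_{(p)})=b(\Gamma)_{(p)}$.
\item[(L4)] If $b\in\mathcal B$ and $b(s_i),b^{-1}(s_i)\in G_{(p)}$ for all $i$, then $b(G_{(p)})=G_{(p)}$.
\end{enumerate}
For (L1), write an element of the intersection as $\gamma x$ with $\gamma\in\Gamma$ and $x\in N_\Q$. Then $x\in(\Gamma\cap N_\Q)_{(p)}$ for all $p$, so $x\in\Gamma$. For (L2), note that $[\Gamma':\Gamma]=[\Gamma'\cap N_\Q:\Gamma\cap N_\Q]$. Property (L3) is clear. For (L4), the hypothesis gives $b^{\pm1}(G)\leq G_{(p)}$. Hence $b^{\pm1}(N)\leq N_{(p)}$, and so $b^{\pm1}(N_{(p)})\leq N_{(p)}$.

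\begin{lemme}\label{badprimes}
There is a finite set $S$ of primes such that, for all $p\notin S$ and all $b\in\mathcal B$, there exists $a\in\mathcal A$ with $b(G_{(p)})=a(G_{(p)})$.
\end{lemme}

\begin{proof}
By Lemma \ref{fg}, $\mathcal B=\mathcal A\cdot\langle b_1,\dots,b_k\rangle$ for some elements $b_j$. Each element of $G_\Q$ lies in $G_{(p)}$ for almost all $p$. By (L4), all the $b_j$ preserve $G_{(p)}$ for $p$ outside a finite set $S$.
\end{proof}

\begin{lemme}\label{level}
There is a compact open subgroup $K=\prod_pK_p$ of $\mathbf A(\mathbb A_f)$ such that, for every $p$, each element of $\mathcal A\cap K_p$ preserves $G_{(p)}$.
\end{lemme}

\begin{proof}
Choose a lattice $\Lambda\subset\mathfrak n$ with $\exp(\Lambda)\subset N$. The conditions $\log x_i(a)\in\Lambda\otimes\widehat\Z$ define a neighbourhood of the identity in $\mathbf A(\mathbb A_f)$. Choose $K=\prod_pK_p$ inside it.

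Let $a\in\mathcal A\cap K_p$. Then $k\log x_i(a)\in\Lambda$ for some $k$ prime to $p$, so $x_i(a)\in N_{(p)}$ and $a(s_i)\in G_{(p)}$. The same applies to $a^{-1}$, and we conclude by (L4).
\end{proof}

\subsection{Proof of Theorem \ref{genus}}

Let $(H,v)\in\mathcal C$. By Proposition \ref{prop1}, there is a monomorphism $\phi:G\to H$ with $\phi(u)=v$ which is an $e$-isomorphism, and whose image has finite index $n$ prime to every element of $S$. Using Lemma \ref{hull}, put $\Gamma=\phi_\Q^{-1}(H)$. This is a full subgroup of $G_\Q$ containing $G$ with index $n$, and $(\Gamma,u)\cong(H,v)$.

We claim that there are elements $a_p\in\mathcal A$, almost all trivial, such that
\begin{equation}\label{local}
\Gamma_{(p)}=a_p(G_{(p)})\quad\text{for every prime }p.
\end{equation}
If $p$ does not divide $n$, we take $a_p=1$, by (L2). Suppose that $p$ divides $n$, so that $p\notin S$. Proposition \ref{prop1} gives another monomorphism $\phi':G\to H$ with $\phi'(u)=v$, which is an $e$-isomorphism and has image of finite index prime to $p$. By Lemma \ref{hull}, $b=\phi_\Q^{-1}\circ\phi'_\Q$ belongs to $\mathcal B$. The subgroup $b(G)$ is full and has index prime to $p$ in $\Gamma$. Hence $\Gamma_{(p)}=b(G_{(p)})$ by (L2) and (L3). Lemma \ref{badprimes} now provides $a_p$, which proves the claim.

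The family $(a_p)$ is an element of $\mathbf A(\mathbb A_f)$. We assign to $(H,v)$ its class in $\mathcal A\backslash\mathbf A(\mathbb A_f)/K$. This set depends only on $G$, $u$ and the choices fixed above, and it is finite by Theorem \ref{borel}. It remains to show that two pairs with the same class are isomorphic.

Let $(\Gamma,(a_p))$ and $(\Gamma',(a'_p))$ be the data attached to two such pairs. There are $a\in\mathcal A$ and $(k_p)\in K$ with $a'_p=aa_pk_p$ for all $p$. This equation shows that each $k_p$ is rational, so $k_p$ preserves $G_{(p)}$ by Lemma \ref{level}. By \eqref{local},
\[\Gamma'_{(p)}=aa_pk_p(G_{(p)})=aa_p(G_{(p)})=a(\Gamma_{(p)})\]
for every $p$. Property (L1) gives $\Gamma'=a(\Gamma)$. Since $a$ fixes $u$, it restricts to an isomorphism $(\Gamma,u)\to(\Gamma',u)$. \qed

\section{Uniform almost homogeneity in virtually abelian groups}\label{unif}

The bound obtained in Section \ref{almost} depends on $u$. We now remove this dependence when $G$ is finitely generated and virtually abelian. Choose $e$ such that $T=G^{[e]}$ is free abelian, and put $P=G/T$. We write $T$ additively and regard $V=T\otimes\Q$ as a $\Q P$-module.

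\begin{de}
A \emph{factor} of $G$ is a subgroup $U$ such that $U\cap T=W\cap T$ for some submodule $W$ of $V$. For a tuple $u$, let $W(u)$ be the submodule generated by $\langle u\rangle\cap T$. The \emph{factor relative to $u$} is
\[U(u)=\langle u\rangle\cdot(W(u)\cap T).\]
\end{de}

This is a factor, since $W(u)\cap T$ is normal in $G$ and equals $U(u)\cap T$. For $\alpha\in\Aut(G)$ we have $U(\alpha(u))=\alpha(U(u))$. The next three lemmas correspond to the three ingredients of the proof in \cite{And18}: the relative co-Hopf property, cocompactness, and the extension of automorphisms from a factor.

\begin{lemme}\label{cohopf}
Let $u$ and $v$ have the same type. Let $\phi:G\to G$ be a monomorphism which is an $e$-isomorphism and takes $u$ to $v$. Then $\phi$ maps $U(u)$ isomorphically onto $U(v)$.
\end{lemme}

\begin{proof}
The map induced by $\phi$ on $V$ is bijective and semilinear with respect to an automorphism of $P$. It takes $\langle u\rangle\cap T$ into $\langle v\rangle\cap T$, so it takes $W(u)$ into $W(v)$. Hence $\phi(U(u))\leq U(v)$. Proposition \ref{prop1} gives a similar map $\psi$ with $\psi(v)=u$, and $\psi(U(v))\leq U(u)$.

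Some positive power of $\phi\psi$ is trivial on $P$, and therefore acts $\Q P$-linearly on $V$. This power fixes $v$, so it is the identity on $W(v)$, and hence on $U(v)$. Thus $\phi(U(u))=U(v)$.
\end{proof}

\begin{lemme}\label{cocompact}
There are only finitely many $\Aut(G)$-orbits of factors.
\end{lemme}

\begin{proof}
Consider first the submodules $L=W\cap T$. By the Jordan--Zassenhaus theorem \cite[\S79]{CR62}, the $\Z P$-lattices $L$ and $T/L$ take finitely many values up to isomorphism. The group $\mathrm{Ext}^1_{\Z P}(T/L,L)=H^1(P,\mathrm{Hom}(T/L,L))$ is finite. Two submodules giving equivalent extensions differ by an element of $\Aut_{\Z P}(T)$. So the submodules $L$ form finitely many orbits under this group.

The elements of $\Aut_{\Z P}(T)$ that fix the class of $G$ in the finite group $H^2(P,T)$ form a subgroup of finite index, and they extend to automorphisms of $G$. Hence the submodules $L$ form finitely many $\Aut(G)$-orbits.

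Finally, a factor $U$ with $U\cap T=L$ is the preimage of a finite subgroup of $G/L$. The latter group is finitely generated and virtually abelian, so it has finitely many conjugacy classes of finite subgroups.
\end{proof}

\begin{lemme}\label{extend}
For each factor $U$, there is an integer $n\geq1$ with the following property. If an endomorphism $\theta$ of $G$ induces the identity on $G/nT$ and restricts to an automorphism of $U$, then some automorphism of $G$ agrees with $\theta$ on $U$.
\end{lemme}

\begin{proof}
Write $L=U\cap T=W\cap T$. Choose a $P$-equivariant projection $\pi:V\to W$, and choose $n$ such that $\pi(nT)\subset L$.

The map $d(g)=\theta(g)g^{-1}$ is a cocycle $G\to nT$, so $\pi\circ d$ is a cocycle $G\to L$. Hence $\alpha(g)=\pi(d(g))\,g$ defines an endomorphism of $G$. For $g\in U$ we have $d(g)\in U\cap T=L$, so $\alpha(g)=\theta(g)$. Since $\theta$ is bijective on $U$ and trivial on $P$, it is bijective on $L$. Thus $\alpha$ is bijective on $L$ and induces the identity on $G/L$. It is therefore an automorphism.
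\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Let $U_1,\dots,U_k$ represent the orbits of factors, and let $n_1,\dots,n_k$ be the corresponding integers from Lemma \ref{extend}. We show that the tuples of any given type form at most
\[\sum_{i=1}^k|\Aut(G/n_iT)|\]
orbits.

Fix a type, and let $X_i$ be the set of tuples $v$ of this type with $U(v)=U_i$. Every orbit of tuples of this type meets some $X_i$. Fix $i$ with $X_i\neq\varnothing$, and choose $v_0\in X_i$. For each $v\in X_i$, Proposition \ref{prop1} gives monomorphisms $\phi_v$ and $\psi_v$ with $\phi_v(v_0)=v$ and $\psi_v(v)=v_0$, which are $en_i$-isomorphisms. Since $G^{[en_i]}\leq n_iT$, they induce automorphisms of $G/n_iT$. By Lemma \ref{cohopf}, they restrict to automorphisms of $U_i$.

Suppose that $\phi_v$ and $\phi_{v'}$ induce the same automorphism of $G/n_iT$. Let $j$ be the order of $\psi_v\phi_v$ on this finite group, and put
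\[\theta=\phi_{v'}\circ(\psi_v\phi_v)^{j-1}\circ\psi_v.\]
Then $\theta(v)=v'$. Moreover, $\theta$ induces the identity on $G/n_iT$ and restricts to an automorphism of $U_i$. By Lemma \ref{extend}, an automorphism of $G$ takes $v$ to $v'$. So $X_i$ meets at most $|\Aut(G/n_iT)|$ orbits, as required.
\end{proof}

\begin{thebibliography}{GPS80}

\bibitem[And18]{And18}
S.~Andr\'e.
\newblock Virtually free groups are almost homogeneous.
\newblock arXiv:1810.11200, 2018.

\bibitem[AP25]{AP25}
S.~Andr\'e and G.~Paolini.
\newblock Homogeneity in Coxeter groups and split crystallographic groups.
\newblock arXiv:2504.18354, 2025.

\bibitem[Bor63]{Bor63}
A.~Borel.
\newblock Some finiteness properties of adele groups over number fields.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 16:5--30, 1963.

\bibitem[CR62]{CR62}
C.~W. Curtis and I.~Reiner.
\newblock {\em Representation theory of finite groups and associative algebras}.
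\newblock Interscience, 1962.

\bibitem[FV59]{FV59}
S.~Feferman and R.~L. Vaught.
\newblock The first order properties of products of algebraic systems.
\newblock {\em Fund. Math.}, 47:57--103, 1959.

\bibitem[GPS80]{GPS80}
F.~J. Grunewald, P.~F. Pickel and D.~Segal.
\newblock Polycyclic groups with isomorphic finite quotients.
\newblock {\em Ann. of Math. (2)}, 111:155--195, 1980.

\bibitem[Las13]{Las13}
C.~Lasserre.
\newblock Polycyclic-by-finite groups and first-order sentences.
\newblock {\em J. Algebra}, 396:18--38, 2013.

\bibitem[LR04]{LR04}
J.~C. Lennox and D.~J.~S. Robinson.
\newblock {\em The theory of infinite soluble groups}.
\newblock Oxford University Press, 2004.

\bibitem[LS03]{LS03}
A.~Lubotzky and D.~Segal.
\newblock {\em Subgroup growth}.
\newblock Birkh\"auser, 2003.

\bibitem[MS90]{MS90}
A.~Mann and D.~Segal.
\newblock Uniform finiteness conditions in residually finite groups.
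\newblock {\em Proc. London Math. Soc. (3)}, 61:529--545, 1990.

\bibitem[Nie03]{Nie03}
A.~Nies.
\newblock Aspects of free groups.
\newblock {\em J. Algebra}, 263:119--125, 2003.

\bibitem[Oge88]{Oge88}
F.~Oger.
\newblock Elementary equivalence and profinite completions: a characterization of finitely generated abelian-by-finite groups.
\newblock {\em Proc. Amer. Math. Soc.}, 103:1041--1048, 1988.

\bibitem[OH11]{OH11}
A.~Ould~Houcine.
\newblock Homogeneity and prime models in torsion-free hyperbolic groups.
\newblock {\em Confluentes Math.}, 3:121--155, 2011.

\bibitem[Pic71]{Pic71}
P.~F. Pickel.
\newblock Finitely generated nilpotent groups with isomorphic finite quotients.
\newblock {\em Trans. Amer. Math. Soc.}, 160:327--341, 1971.

\bibitem[Pic74]{Pic74}
P.~F. Pickel.
\newblock Metabelian groups with the same finite quotients.
\newblock {\em Bull. Austral. Math. Soc.}, 11:115--120, 1974.

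\bibitem[PS12]{PS12}
C.~Perin and R.~Sklinos.
\newblock Homogeneity in the free group.
\newblock {\em Duke Math. J.}, 161:2635--2668, 2012.

\bibitem[Rap96]{Rap96}
D.~Raphael.
\newblock Commensurability and elementary equivalence of polycyclic groups.
\newblock {\em Bull. Austral. Math. Soc.}, 53:425--439, 1996.

\bibitem[Seg83]{Seg83}
D.~Segal.
\newblock {\em Polycyclic groups}.
\newblock Cambridge University Press, 1983.

\bibitem[Seg09]{Seg09}
D.~Segal.
\newblock {\em Words: notes on verbal width in groups}.
\newblock Cambridge University Press, 2009.

\bibitem[SW91]{SW91}
G.~Sabbagh and J.~S. Wilson.
\newblock Polycyclic groups, finite images, and elementary equivalence.
\newblock {\em Arch. Math.}, 57:221--227, 1991.

\end{thebibliography}

\end{document}
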